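# A short proof of the full exceptional collection on the horospherical G₂-variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonzales, Pech, Perrin and Samokhin constructed a full rectangular Lefschetz exceptional collection on the horospherical variety of type $G_2$. We reprove their theorem using one blow-up and a table of seven direct images. We also give short proofs of their theorem on moduli of rational curves and of their presentation of the quantum cohomology of odd symplectic Grassmannians.

## 1. Introduction

We work over $\mathbb C$. Pasquier [Pa] classified the smooth projective non-homogeneous horospherical varieties of Picard rank one. In [GPPS] they are denoted $X^1(n)$, $X^2$, $X^3(n,m)=\mathrm{IG}(m,2n+1)$, $X^4$ and $X^5$. That paper culminates in the following theorem on the $G_2$-variety $X^5$. It concerns a rank two bundle $\mathbb U$ and a two-term complex $\widehat{\mathbb S}$, whose definitions are recalled in §5.

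**Theorem 1** ([GPPS, §8]). *Let $\mathcal A=(\mathbb U,\widehat{\mathbb S},\mathcal O)$. Then $(\mathcal A(-3),\mathcal A(-2),\mathcal A(-1),\mathcal A)$ is a full exceptional collection in $D^b(X^5)$.*

**Previous work.** The proof in [GPPS] starts from Pasquier's description of $X^5$, Orlov's theorems [Or], and Kuznetsov's collection on the adjoint $G_2$-variety [K1]. It works on the blow-up of both closed $G_2$-orbits. Exceptionality rests on a study of a modified spinor bundle and on fifteen vanishing statements, proved with Borel–Weil–Bott. Fullness takes a seven-step mutation of a 24-term collection, a four-step reduction, further mutations and a $K$-theory argument. Kuznetsov [K3] later related the collection to the one on $\mathrm{OGr}(2,7)$, quoting [GPPS] for fullness. I know of no other proof.

**What is new.** We start from the same three results. The variety $X^5$ lies in $\mathrm{Gr}(2,8)$ and contains a five-dimensional quadric $Z$. Let $U$ be the tautological bundle. We replace $\widehat{\mathbb S}$ by its shifted dual, which turns out to be the sheaf
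$$F=\ker(U^\vee\to\mathcal O_Z).$$
On the blow-up of $Z$ alone, $U$ and $F$ are the direct images of one rank two bundle and of its dual. Exceptionality then takes three short computations (§3). Fullness is read off from a table (§4), which shows that 17 of the 18 members of a standard collection on the blow-up push forward into our subcategory. These two steps need no weight computations, spinor bundles or $K$-theory. Section 5 checks that the collection is exactly that of [GPPS].

The introduction of [GPPS] states three other theorems. Sections 6 and 7, which are independent of §§2–5, give short proofs of the two general ones. The remaining one, a case-by-case computation of quantum Chevalley formulas and semisimplicity for four varieties, is not treated here. No lemma of [GPPS] is used.

## 2. Set-up

Functors are derived, $\mathbb P$ parametrizes lines, and pullbacks of bundles are often left implicit. In §§2–5, $X=X^5$.

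Let $V$ be the 7-dimensional representation of $G_2$ and $Z\subset\mathbb P(V)$ the invariant quadric. Let $Y\subset\mathrm{Gr}(2,V)$ be the adjoint variety, with tautological bundle $K$ and hyperplane class $H$. Thus $\det K=\mathcal O(-H)$, $K^\vee=K(H)$ and $\omega_Y=\mathcal O(-3H)$. We use two known facts about these varieties.

**(I)** ([Pa]; see also [K3, §1].) The smooth sevenfold $X\subset\mathbb P(\Lambda^2V\oplus V)$ is the image of the $\mathbb P^2$-bundle
$$p:\widetilde X=\mathbb P_Y(\Lambda^2K\oplus K)\to Y.$$
The map $\pi:\widetilde X\to X$ is the blow-up of $Z$, with exceptional divisor $E=\mathbb P_Y(K)$.

**(II)** ([K1, §6.4].) Any six consecutive terms of the sequence
$$\dots,\ K(-H),\ \mathcal O(-H),\ K,\ \mathcal O,\ K^\vee,\ \mathcal O(H),\ \dots$$
form a full exceptional collection on $Y$.

One passes from six consecutive terms to the next six by the standard *rotation rule*: a full exceptional collection remains one when its first member is tensored by $\omega^{-1}$ and moved to the end. From (II) we get
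$$K,\ K(-H),\ K(-2H),\ K\otimes K\ \text{ are acyclic on }Y,\qquad H^\bullet(Y,K\otimes K^\vee)=\mathbb C. \tag{1}$$
Also, $\mathcal O_Z(-i)$ is acyclic for $1\le i\le4$.

Let $h$ be the pullback of the hyperplane class of $X$. The divisor $E$ is the zero locus of the projection $\mathcal O(-h)\to\Lambda^2K$, so $E=h-H$. Hence $\omega_{\widetilde X}=\mathcal O(-3h-H)=\mathcal O(E-4h)$. It follows that $\omega_X=\mathcal O(-4)$, and that the normal bundle $N$ of $Z$ has determinant $\mathcal O_Z(-1)$. The usual formulas for projective bundles and blow-ups give
$$p_*\mathcal O(-ih)=\mathcal O,\quad 0,\quad 0,\quad \mathcal O(-2H)[-2]\qquad(i=0,1,2,3), \tag{2}$$
$$\pi_*\mathcal O=\pi_*\mathcal O(E)=\mathcal O,\qquad \pi_*\mathcal O_E(jE)=\mathcal O_Z,\quad 0,\quad \mathcal O_Z(-1)[-1]\qquad(j=0,1,2). \tag{3}$$

### The sheaves $U$ and $F$

We use the Grassmannian model of $X$, as in [PM] and [Ma, §3.5]. Write $\Lambda^2V\oplus V=\Lambda^2(V\oplus\mathbb Ce)$. Then $\widetilde X$ is the bundle of 2-planes in $K\oplus\mathcal Oe$. So $X\subset\mathrm{Gr}(2,V\oplus\mathbb Ce)$, and $Z$ is the locus of planes in $X$ that contain $e$. The tautological bundle $U$ on $X$ satisfies $U^\vee=U(1)$ and $U|_Z=\mathcal O_Z(-1)\oplus\mathcal O_Z$. Hence $\mathrm{Hom}(U^\vee,\mathcal O_Z)$ is spanned by evaluation at $e$. Define $F$ by
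$$0\to F\to U^\vee\to\mathcal O_Z\to0. \tag{4}$$

On $\widetilde X$ we have the tautological sequence
$$0\to\pi^*U\to K\oplus\mathcal Oe\to\mathcal O(h-H)\to0, \tag{5}$$
in which $e$ maps to the equation of $E$. Dividing by $\mathcal Oe$, and then dualizing, gives
$$0\to\pi^*U\to K\to\mathcal O_E(E)\to0,\qquad 0\to K^\vee\to\pi^*U^\vee\to\mathcal O_E\to0. \tag{6}$$
Push these sequences forward using (3). The resulting map $U^\vee\to\mathcal O_Z$ is nonzero by adjunction, so
$$\pi_*K=U,\qquad \pi_*K^\vee=F. \tag{7}$$

Finally, as for any blow-up in codimension two [Hu, Prop. 11.12], $\pi^*\mathcal O_Z$ has two cohomology sheaves. They are $\mathcal O_E$ in degree $0$ and $\ker(N^\vee\to\mathcal O_E(-E))=\mathcal O_E(h+E)$ in degree $-1$. Pulling back (4) and comparing with (6) gives
$$0\to\mathcal O_E(h+E)\to\pi^*F\to K^\vee\to0. \tag{8}$$

We shall prove that
$$\mathcal O,\,F,\,U^\vee,\quad \mathcal O(1),\,F(1),\,U^\vee(1),\quad\dots,\quad \mathcal O(3),\,F(3),\,U^\vee(3) \tag{9}$$
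is a full exceptional collection, and that $\mathbb U\cong U$ and $\widehat{\mathbb S}\cong F^\vee[1]$. Theorem 1 follows by dualizing (9).

## 3. Exceptionality

Put $[A,B]_i=\mathrm{RHom}(A(i),B)$. By Serre duality, $[A,B]_i=0$ if and only if $[B,A]_{4-i}=0$. So it suffices to show:

- $[\mathcal O,U^\vee]_i=[\mathcal O,F]_i=0$ for $1\le i\le4$;
- $[U^\vee,F]_i=0$ for $0\le i\le3$;
- $[A,A]_i=\mathbb C,0,0$ for $i=0,1,2$, for each $A\in\{\mathcal O,F,U^\vee\}$.

**Maps from $\mathcal O$.** The values of $[\mathcal O,\mathcal O]_i$ follow from (2). By (7),
$$[\mathcal O,U^\vee]_i=H^\bullet\big(Y,\,K\otimes p_*\mathcal O((1-i)h)\big).$$
This vanishes for $1\le i\le4$ by (1) and (2). In the same range $[\mathcal O,\mathcal O_Z]_i=0$, so $[\mathcal O,F]_i=0$ by (4).

**Maps from $U^\vee$.** By (7) and adjunction,
$$[U^\vee,U^\vee]_i=[U,U]_i=H^\bullet\big(Y,\,K\otimes p_*(\pi^*U^\vee(-ih))\big).$$
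By (2) and the dual of (5), the direct image here is $K^\vee\oplus\mathcal O$, $0$, $\mathcal O(-H)[-1]$ for $i=0,1,2$. So (1) and Serre duality give $[U^\vee,U^\vee]_i=\mathbb C,0,0,0$ for $i=0,1,2,3$. The spaces
$$[U^\vee,\mathcal O_Z]_i=H^\bullet\big(Z,\mathcal O_Z(-i-1)\oplus\mathcal O_Z(-i)\big)$$
take the same values. For $i=0$, the map induced by (4) sends the identity to the evaluation map, so it is an isomorphism. Hence $[U^\vee,F]_i=0$ for $0\le i\le3$.

**Maps from $F$.** By (7), $[F,F]_i=\mathrm{RHom}(\pi^*F(ih),K^\vee)$. We compute this from (8), for $i=0,1,2$. The quotient $K^\vee$ contributes $\mathbb C,0,0$, by (1) and (2). By duality for the divisor $E$, the subsheaf contributes
$$H^\bullet\big(E,K^\vee(-(i+1)h)\big)[-1].$$
The direct images of $K^\vee(-(i+1)h)$ along $E=\mathbb P_Y(K)\to Y$ are $0$, $K[-1]$ and $K\otimes K[-1]$. All three are acyclic by (1).

Thus (9) is exceptional. ∎

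## 4. Fullness

Let $\mathcal C$ be the subcategory generated by (9). It is admissible, and by (4) it also contains $\mathcal O_Z(i)$ for $0\le i\le3$. Suppose that $\mathrm{RHom}(T,\mathcal C)=0$. We must show that $T=0$. As in [GPPS], we test the pullback of $T$ against a full collection on a blow-up.

Take seven consecutive terms of the sequence (II), pull them back to $\widetilde X$, and push them forward to $X$:

| $j$ | $M_j$ | $\pi_*M_j$ lies in the subcategory generated by |
|---|---|---|
| 1 | $\mathcal O(-2H)=\mathcal O(2E-2h)$ | $\mathcal O(-2),\ \mathcal O_Z(-3)$ |
| 2 | $K(-H)=K(E-h)$ | $U^\vee(-2),\ \mathcal O_Z(-2)$ |
| 3 | $\mathcal O(-H)=\mathcal O(E-h)$ | $\mathcal O(-1)$ |
| 4 | $K$ | $U^\vee(-1)$ |
| 5 | $\mathcal O$ | $\mathcal O$ |
| 6 | $K^\vee$ | $F$ |
| 7 | $\mathcal O(H)=\mathcal O(h-E)$ | $\mathcal O(1),\ \mathcal O_Z(1)$ |

The odd rows follow from (3), and rows 4 and 6 are (7). Row 2 follows from (3) and the first sequence of (6), twisted by $E-h$.

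By (II) and Orlov's projective bundle theorem [Or], the following is a full exceptional collection on $\widetilde X$:
$$M_2(h),\dots,M_7(h),\qquad M_2(2h),\dots,M_7(2h),\qquad M_1(3h),\dots,M_6(3h).$$
The table shows that **every member except the first has its direct image in $\mathcal C$**. By adjunction, $\mathrm{RHom}(\pi^*T,M)=0$ for each of these seventeen members $M$.

The first member is $M_2(h)=K(E)$. The rotation rule moves it to the end, where it becomes $K(E)\otimes\omega_{\widetilde X}^{-1}=K(4h)$. Therefore $\pi^*T$ is a direct sum of shifts of $K(4h)$.

Now restrict to a fibre $\mathbb P^1$ of $E\to Z$. There $\pi^*T$ is a sum of shifts of the trivial bundle. But $h$ has degree $0$ and $H=h-E$ has degree $1$ on this fibre, so $K(4h)$ has degree $-1$. Hence the direct sum is empty, and $T=\pi_*\pi^*T=0$. ∎

## 5. Comparison with the objects of [GPPS]

We recall their definitions. Let $\rho:\widehat X\to X$ be the blow-up of $Z\sqcup Y$, with exceptional divisors $E$ over $Z$ and $E'$ over $Y$. It is a blow-up of $\widetilde X$, so (7) also holds for $\rho$. Linear projections map $\widehat X$ to $Y$ and to $Z$. The pullback $\ell$ of $\mathcal O_Z(-1)$ is a subbundle of $K$, and $\ell(-E')=\mathcal O(-h)$. The pullback $\mathcal S$ of the spinor bundle of $Z$ is an extension
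$$0\to K\to\mathcal S\to K^\vee\otimes\ell\to0$$
by [K2, Prop. 3 and Lemma 4]. In [GPPS], the vector bundles $\mathbb U$ and $\mathbb S$ are defined by
$$\rho^*\mathbb U=\ker\big(K\to(K/\ell)|_E\big),\qquad \rho^*\mathbb S=\ker\big(\mathcal S\to(K^\vee\otimes\ell)|_{E'}\big).$$
The object $\widehat{\mathbb S}$ is the cone of a nonzero map $\mathbb S\to\mathbb U$.

The first sequence of (6) says that $\mathbb U=U$.

The second kernel is an extension of $K^\vee(-h)$ by $K$. It does descend to a bundle on $X$: over $X\setminus Y$ it is pulled back from $Z$, and over $X\setminus Z$ it is an extension of bundles that descend. Pushing forward gives
$$0\to U\to\mathbb S\to F(-1)\to0.$$
This sequence does not split, because $F$ is not locally free. Since $\mathrm{End}(U)=\mathbb C$, every map $\mathbb S\to U$ therefore factors through $F(-1)$. Every map $F(-1)\to U$ extends across $Z$, which has codimension two, to an endomorphism of $U$. So, up to a scalar, the only nonzero map is $\mathbb S\to F(-1)\subset U$. Its kernel is $U$ and its cokernel is $\mathcal O_Z(-1)$.

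Thus $\widehat{\mathbb S}[-1]$ is the cone of a morphism
$$\mathcal O_Z(-1)[-2]\to U.$$
This morphism is nonzero. Otherwise $\mathcal O_Z(-1)$, which has projective dimension two, would be a direct summand of a complex of bundles in degrees $-1$ and $0$.

But $\mathcal O_Z(-1)[-2]=\det N[-2]$ is the derived dual of $\mathcal O_Z$, and $\mathrm{Hom}(\mathcal O_Z^\vee,U)=\mathrm{Hom}(U^\vee,\mathcal O_Z)=\mathbb C$. So the morphism is a nonzero multiple of the dual of the evaluation map. By (4), its cone is $F^\vee$. Hence $\widehat{\mathbb S}\cong F^\vee[1]$, and Theorem 1 is proved. ∎

## 6. Moduli of rational curves

Now let $X$ be any variety in Pasquier's list. By [Pa], the connected group $\mathrm{Aut}(X)$ has two orbits. The closed orbit $Z$ has codimension $z\ge2$, and $X\setminus Z$ is the total space of a vector bundle over a subvariety $Y$. Both $Y$ and $Z$ are rational homogeneous, with Picard group generated by $\mathcal O_X(1)$.

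Write $c_1$ for the Fano index, and put $\delta=c_1(Z)-c_1(X)$. The values, which come from the root data and are tabulated in [GPPS, §1], are:

| | $X^1(n)$ | $X^2$ | $X^3(n,m)$ | $X^4$ | $X^5$ |
|---|---|---|---|---|---|
| $z$ | $n$ | $3$ | $2(n+1-m)$ | $3$ | $2$ |
| $\delta$ | $n-2$ | $-1$ | $0$ | $1$ | $1$ |

The next statement contains all the assertions on components and dimensions in the irreducibility theorem of [GPPS, §2]. The proof there describes spaces of maps to a blow-up as open subsets of projective bundles. Here standard facts on free curves suffice.

**Theorem 2.** *Let $d\ge1$ and $D=\dim X+dc_1(X)+k-3$. If $d\delta<z$, then $\overline M_{0,k}(X,d)$ is irreducible of dimension $D$. If $d\delta=z$, it has exactly two irreducible components, both of dimension $D$.*

*Proof.* Vector fields generate $T_X$ off $Z$. So a map $f:\mathbb P^1\to X$ with image not contained in $Z$ is free, meaning that all summands of $f^*T_X$ have degree $\ge0$. Hence such maps of degree $a$, with $f(0)$ any prescribed point of $X$, form a family of dimension at most $ac_1(X)$. For maps into the homogeneous space $Z$, the same argument gives the bound $ac_1(X)+a\delta$.

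Consider the stable maps with a fixed dual tree having $\nu$ nodes, fixed degrees and markings on the components, and a fixed set of components mapped into $Z$. Let $d_Z$ be the total degree of those components. Build the map one component at a time along the tree, starting from a component in $Z$ if there is one. The special points, modulo reparametrization, contribute $k+2\nu-3(\nu+1)=k-3-\nu$ parameters. So this locus has dimension at most
$$\begin{cases}D-\nu&\text{if no component maps into }Z,\\ D-\nu-z+d_Z\delta&\text{otherwise.}\end{cases}$$
Both bounds are at most $D-\nu$ when $d\delta\le z$. By deformation theory, every irreducible component of the moduli space has dimension at least $D$. Its general member therefore has source $\mathbb P^1$.

Spaces of maps of fixed degree from $\mathbb P^1$ to a rational homogeneous variety are irreducible [Th, KP]. So the maps into $Z$ give an irreducible locus of dimension $D-z+d\delta$.

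The remaining maps are free, so they form a smooth open subset of $\mathrm{Hom}_d(\mathbb P^1,X)$. This subset is connected. Indeed, a general deformation of a free curve misses $Z$, since $z\ge2$ [Ko, II.3.7]. Scaling the fibres of $X\setminus Z\to Y$ then joins it to the irreducible space $\mathrm{Hom}_d(\mathbb P^1,Y)$. So these maps give an irreducible locus of dimension $D$.

The two loci are disjoint, and the first has dimension $D$ exactly when $d\delta=z$. The theorem follows. ∎

## 7. Quantum cohomology of odd symplectic Grassmannians

Let $W=\mathbb C^{2n+1}$ carry a skew form $\omega$ of rank $2n$, and let $X=\mathrm{IG}(m,W)$ with $2\le m\le n$. Let $S$ and $Q$ be the tautological sub- and quotient bundles. Put $r=\operatorname{rk}Q=2n+1-m$, so that $\deg q=r+1$. Put $\tau_i=c_i(Q)$ and $\tau(t)=\sum_{i=0}^r\tau_it^i$. Define polynomials $d_j$ and $b_s$ in the $\tau_i$ by
$$\tau(t)\sum_j(-1)^jd_jt^j=1,\qquad \tau(t)\tau(-t)=\sum_s(-1)^sb_st^{2s}. \tag{10}$$
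Equivalently, $d_j=\det(\tau_{1+v-u})_{1\le u,v\le j}$ and $b_s=\tau_s^2+2\sum_{i\ge1}(-1)^i\tau_{s+i}\tau_{s-i}$, where $\tau_i=0$ for $i<0$ or $i>r$.

**Theorem 3** ([GPPS, §5]). *The ring $\mathrm{QH}(X,\mathbb C)$ is the quotient of $\mathbb C[\tau_1,\dots,\tau_r,q]$ by the relations*
$$d_j=0\quad(m<j\le r),\qquad d_{r+1}=-\varepsilon q,\qquad b_s=(-1)^{r-s}q\,\tau_{2s-r-1}\quad(n+2-m\le s\le n),$$
*where $\varepsilon=1$ for odd $m$ and $\varepsilon=0$ for even $m$.*

The original proof uses a quantum-to-classical principle and two Pieri rules. We integrate directly over the variety of lines instead.

*Proof.* **Step 1: the case $q=0$.** This case is due to Pech [Pe], and the power series argument below is adapted from hers.

In $H^*(X)$ we have $d_j=(-1)^jc_j(S)$, which vanishes for $j>m$. Embed $W$ in a symplectic space of dimension $2n+2$, and take $S^\perp$ in that space. Then $\tau(t)\tau(-t)=c_t(S^\perp/S)$ has degree at most $2(n+1-m)$. So the $r$ relations hold at $q=0$. Let $R$ be the graded ring that they define.

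At a common zero of these relations in $\mathbb C^r$, there are polynomials $\sigma$ and $\beta$, of degrees at most $m$ and $2(n+1-m)$, such that
$$\tau(t)\sigma(t)\equiv1\pmod{t^{r+2}},\qquad \tau(t)\tau(-t)\equiv\beta(t)\pmod{t^{2n+2}}.$$
Then $\beta(t)\sigma(t)\equiv\tau(-t)$ modulo $t^{r+2}$. Both sides have degree at most $r+1$, so they are equal. Multiplying the second congruence by $\sigma$ now gives $\tau\sigma\equiv1$ modulo $t^{2n+2}$. Since $\deg(\tau\sigma)\le2n+1$, we get $\tau\sigma=1$, so $\tau(t)=1$. The only common zero is therefore the origin.

Thus $R$ is an Artinian complete intersection. From the degrees of its generators and relations, its one-dimensional socle lies in the top degree $mr-\binom m2=\dim X$, and
$$\dim_{\mathbb C}R=\frac{2^{m-1}(r+1)\,n!}{m!\,(n+1-m)!}=2^m\binom nm+2^{m-1}\binom n{m-1}.$$
This equals $\dim H^*(X)$, because $X$ has one cell for each Schubert cell of $Y=\mathrm{IG}(m,2n)$ and of $Z=\mathrm{IG}(m-1,2n)$. The map $R\to H^*(X)$ is nonzero on the socle, since $\tau_1$ is ample. It is therefore injective, and hence bijective.

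**Step 2: quantum corrections.** The relations have degree less than $2\deg q$, so only lines contribute. A line in $X$ is a pair $A\subset B\subset W$ with $\dim A=m-1$, $\dim B=m+1$ and $\omega(A,B)=0$. Let $P=\{A\subset\Sigma\subset B\}$ be the universal line, with projections $f$ to the variety of lines and $g$ to $X$.

By Theorem 2, the space of stable maps of degree one is irreducible of the expected dimension. It is generically reduced, since a general line is free. So its virtual class is its fundamental class, and the coefficient of $q$ in a quantum product $\gamma*\gamma'$ is
$$g_*\big(I\gamma\cdot I\gamma'\big),\qquad\text{where } I=f^*f_*g^*.$$

Put $x=c_1(S/A)$ and $y=-c_1(B/S)$. Both have degree $-1$ on the fibres of $f$. On $P$ we have $\tau(t)=(1-yt)\,c_t(W/B)$ and $c_t(S)=(1+xt)\,c_t(A)$. Therefore
$$I\tau(t)=\frac{t\,\tau(t)}{1-yt},\qquad Ic_t(S)=\frac{-t\,c_t(S)}{1+xt}.$$

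The map $P\to\mathbb P_X(Q)$ that forgets $A$ is birational, because $A=\Sigma\cap B^\perp$ whenever $B$ is not isotropic. The class $y$ is the pullback of the relative hyperplane class. So the Segre class formula gives
$$g_*\frac1{1-yt}=\frac{t^{r-1}}{\tau(t)}.$$
Hence the coefficient of $q$ in $\tau(t)*\tau(-t)$ is
$$-\frac{t^2}{2}\,\tau(t)\tau(-t)\,g_*\Big(\frac1{1-yt}+\frac1{1+yt}\Big)=-\frac12\Big(t^{r+1}\tau(-t)+(-t)^{r+1}\tau(t)\Big).$$
Its $t^{2s}$-coefficient is $(-1)^r\tau_{2s-r-1}$. This gives the relations for $b_s$.

For $j\le r$, the class $d_j$ has degree less than $\deg q$, so it still equals $(-1)^jc_j(S)$. By (10), the $t^{r+1}$-coefficient of $\tau(t)*c_t(S)$ is then $(-1)^rd_{r+1}$. Since $\tau(t)c_t(S)=1$ classically, we obtain
$$(-1)^rd_{r+1}=-q\sum_{j=0}^{r-1}(-1)^jg_*(x^jy^{r-1-j}).$$
For general $\Sigma$, the form $\omega$ induces a surjection $W/\Sigma\to\Sigma^\vee$. The fibre $g^{-1}(\Sigma)$ is the graph of the corresponding linear projection $\mathbb P^{r-1}\dashrightarrow\mathbb P^{m-1}$, and $y$ and $x$ are the two hyperplane classes. So $g_*(x^jy^{r-1-j})$ is $1$ for $j<m$ and $0$ otherwise, and the sum equals $\varepsilon$. Since $r$ is even when $m$ is odd, $d_{r+1}=-\varepsilon q$.

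**Step 3.** By Step 2, the presented ring maps to $\mathrm{QH}(X,\mathbb C)$. By Step 1, this map is an isomorphism modulo $q$. The target is free over $\mathbb C[q]$, so the graded Nakayama lemma shows that the map is an isomorphism, as in [ST]. ∎

## References

- **[GPPS]** R. Gonzales, C. Pech, N. Perrin, A. Samokhin, *Geometry of horospherical varieties of Picard rank one*, Int. Math. Res. Not. (2022); arXiv:1803.05063.
- **[Hu]** D. Huybrechts, *Fourier–Mukai transforms in algebraic geometry*, Oxford University Press, 2006.
- **[KP]** B. Kim, R. Pandharipande, *The connectedness of the moduli space of maps to homogeneous spaces*, arXiv:math/0003168.
- **[Ko]** J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.
- **[K1]** A. Kuznetsov, *Hyperplane sections and derived categories*, Izv. Math. 70 (2006).
- **[K2]** A. Kuznetsov, *Derived equivalence of Ito–Miura–Okawa–Ueda Calabi–Yau 3-folds*, J. Math. Soc. Japan 70 (2018); arXiv:1611.08386.
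- **[K3]** A. Kuznetsov, *Explicit deformation of the horospherical variety of type G₂*, arXiv:2302.09506.
- **[Ma]** L. Manivel, *BRIDGES Lectures: G₂ in action, and a mathematical theory of exceptions*, arXiv:2508.12757.
- **[Or]** D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Russian Acad. Sci. Izv. Math. 41 (1993).
- **[Pa]** B. Pasquier, *On some smooth projective two-orbit varieties with Picard number 1*, Math. Ann. 344 (2009); arXiv:0801.3534.
- **[PM]** B. Pasquier, L. Manivel, *Horospherical two-orbit varieties as zero loci*, arXiv:2012.05513.
- **[Pe]** C. Pech, *Cohomologie quantique des grassmanniennes symplectiques impaires*, PhD thesis, Grenoble, 2011.
- **[ST]** B. Siebert, G. Tian, *On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator*, Asian J. Math. 1 (1997).
- **[Th]** J. F. Thomsen, *Irreducibility of $\overline M_{0,n}(G/P,\beta)$*, Internat. J. Math. 9 (1998).
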